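\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{defi}[subsubsection]{Definition}
\newcommand{\Qp}{{\bf Q}_p}
\newcommand{\Ne}{{\bf N}}
\newcommand{\Ga}{{\bf G}_a}
\newcommand{\Gm}{{\bf G}_m}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\lie}{\mathfrak{g}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Dist}{\mathrm{Dist}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Dm}{D^{(m)}}
\newcommand{\Dcm}{\widehat{D}^{(m)}}
\newcommand{\Ddag}{D^{\dagger}}
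\newcommand{\ov}{\overline}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Coherence and homological dimension of arithmetic distribution algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a complete valued extension of $\Qp$, $V$ its ring of integers, and $G$ a formal group of dimension $N$ over $V$, for instance the completion of a smooth group scheme along its unit section. We prove that the weakly complete distribution algebra $\Ddag(G)_K$ is coherent, of weak dimension exactly $N$. This removes the hypothesis on the ramification of $K$ from a result of Huyghe and Schmidt. We then show that this algebra is noetherian for congruence subgroups, though not in general, and that the integral algebra $\Ddag(G)$ is coherent if and only if $N\le 1$.
\end{abstract}
\selectlanguage{french}
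\begin{abstract}
Soient $K$ une extension valuée complète de $\Qp$, $V$ son anneau d'entiers et $G$ un groupe formel de dimension $N$ sur $V$. Nous démontrons que l'algèbre $\Ddag(G)_K$ est cohérente, de dimension faible $N$, sans hypothèse sur $K$. Elle est noethérienne pour les sous-groupes de congruence, mais ne l'est pas en général. L'algèbre entière $\Ddag(G)$ est cohérente si et seulement si $N\le 1$.
\end{abstract}
\selectlanguage{english}
{\let\thefootnote\relax\footnotetext{MSC classification: 14L05, 16E10, 16P70, 16S32, 22E50}}
\tableofcontents

\section{Introduction}

Let $p$ be a prime, $K$ an extension of $\Qp$ which is complete for a real valuation, and $V$ its ring of integers. When the valuation is discrete, Huyghe and Schmidt \cite{HS} attach to a smooth affine group over $V$ distribution algebras $\Dm$ of level $m$, their $p$-adic completions $\Dcm$, and the union $\Ddag$ of these completions. They identify them with algebras of invariant arithmetic differential operators. For $K$ finite over $\Qp$, they also identify $\Ddag_K=\Ddag\otimes_VK$ with the algebra $D^{an}(G^\circ)$ of rigid analytic distributions on the tube $G^\circ$ of the unit element. Their coherence theorem for this ring assumes that the ramification index satisfies $e<p-1$ \cite[5.3]{HS}, and they express the hope that it holds in general \cite[5.4]{HS}.

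In this article we prove coherence with no hypothesis on the group or on the field. The algebras depend only on the completion of the group along its unit section, so we work with an arbitrary formal group $G$ of dimension $N$ over $V$. Equivalently, $G^\circ$ is any rigid analytic group whose underlying space is the open unit polydisc. The valuation need not be discrete.

\vskip5pt
The question comes from representation theory. Admissible analytic representations of $G^\circ$ are defined by asking their duals to be finitely presented over $D^{an}(G^\circ)$, and coherence is what makes them an abelian category. Our proof does not use the exponential map. It rests on a congruence modulo $p$ between distributions, which expresses the normality of the Frobenius kernels of $G$.

\vskip5pt
The article is organized as follows. Section~\ref{sec-rappels} recalls the definitions. Section~\ref{sec-lemmas} contains three finiteness lemmas, which replace the noetherian property of $V$. In Section~\ref{sec-finite} we study the algebras of finite level, and obtain

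\noindent{\bf Theorems \ref{thm-flat} and \ref{thm-dim}.} {\it The ring $\Dcm(G)_K$ is noetherian and Auslander regular, of global dimension $N$. The homomorphisms $\Dcm(G)_K\to\widehat D^{(m+1)}(G)_K$ are flat.}

In Section~\ref{sec-dagger} we pass to the limit, which gives the main result.

\noindent{\bf Theorem \ref{thm-main}.} {\it The ring $\Ddag(G)_K=D^{an}(G^\circ)$ is coherent and satisfies the Auslander condition. Every finitely presented module has projective dimension at most $N$, and the trivial module has projective dimension $N$.}

We then ask whether this statement can be strengthened. For congruence subgroups it can, and for a general group it cannot.

\noindent{\bf Theorem \ref{thm-noeth} and Corollary \ref{cor-alg}.} {\it The ring $\Ddag(G)_K$ is noetherian if $G$ is a congruence subgroup of a formal group. Suppose that $V$ is discretely valued and that $G$ comes from a smooth affine group scheme, and let $H$ be the identity component of the geometric special fibre. If $H$ is a vector group, then $\Ddag(G)_K$ is noetherian. If $H$ is not unipotent, then it is not noetherian.}

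Thus, for a reductive group $\GG$ of positive dimension, $D^{an}(\GG(n)^\circ)$ is noetherian exactly when $n\geq1$. We do not obtain a criterion covering every unipotent $H$; the Heisenberg group shows that unipotence is not sufficient. The need to invert $p$, on the other hand, is settled completely.

\noindent{\bf Theorem \ref{thm-integral}.} {\it The ring $\Ddag(G)$ is coherent if and only if $N\leq1$.}

The same computation shows that Berthelot's sheaf $\mathcal D^\dagger_\XX$, before tensoring with ${\bf Q}$, is not coherent in dimension at least $2$ (Corollary~\ref{cor-sheaf}).

\vskip5pt
The closest earlier result, from which the theorem of \cite{HS} is derived, is due to Emerton \cite[5.3.11, 5.3.12]{Em}. It gives coherence for his good analytic subgroups, which are defined through the exponential map, over a discretely valued field. Huyghe and Schmidt also note that split reductive groups need no restriction on $e$. The algebras of these groups and of their congruence subgroups are used in the localization theorems of \cite{HS2,HPSS}. Our proof of flatness follows the plan of Berthelot's proof for differential operators \cite[3.5.3]{Be}, as does Emerton's; the additional input is Lemma~\ref{lem-comm}.

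The use of finite presentation of torsion-free modules over a non-discrete base goes back to Raynaud and Gruson \cite{RG}. It was brought to completed enveloping algebras by Ardakov \cite[4.1]{Ar}, and Bode \cite{Bo} has related flatness criteria. Auslander regularity of completed enveloping algebras, the case $m=0$, is studied in \cite{AW} and, for non-discrete $K$, in \cite{Bo}. Our bound on the global dimension adapts a classical argument on Hopf algebras; compare \cite{Sm}. The part of Lemma~\ref{lem-div} on weak completions is a noncommutative form of Fulton's theorem \cite{Fu}, and Caro \cite{Ca} proves results of the same kind for differential operators of fixed level. Finally, Nagpal and Snowden \cite{NS} showed that the divided power algebra over ${\bf Z}_p$ is coherent in one variable and not in two. Theorem~\ref{thm-integral} is the analogue for weak completions and arbitrary group laws.

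\vskip5pt
{\it Notations:} The valuation $v$ of $K$ is normalized by $v(p)=1$. We write $\mm$ for the maximal ideal of $V$ and $k=V/\mm$. For a $V$-module $M$ we put $M_K=M\otimes_VK$, $\ov M=M/\mm M$ and $\widehat M=\varprojlim M/p^nM$. Torsion always means $V$-torsion; torsion-free $V$-modules are flat. A submodule $J\subset M$ is {\it saturated} if $M/J$ is torsion-free, and then $\ov J\to\ov M$ is injective. Modules are left modules unless stated otherwise. For the distribution algebras, the antipode turns each statement into its right-handed version.

\section{Reminders on arithmetic distributions}\label{sec-rappels}

The material of this section is in \cite[4.1, 5.1]{HS}. We indicate why it holds for every formal group and every $V$.

\subsection{Distributions of level $m$}

Let $G$ be a formal group over $V$, not necessarily commutative, with coordinates $t=(t_1,\dots,t_N)$. Its law is a tuple $F=(F_1,\dots,F_N)$ of elements of $V[[x,y]]$ with $F(x,0)=x$ and $F(0,y)=y$. For $\alpha\in\Ne^N$, let $\xi^{[\alpha]}$ be the linear form on $V[[t]]$ giving the coefficient of $t^\alpha$. It has {\it order} $|\alpha|$. We put $\xi_i^{[n]}=\xi^{[ne_i]}$ and $\xi_i=\xi_i^{[1]}$, where $(e_i)$ is the standard basis.

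The module $\Dist=\Dist(G)=\bigoplus_\alpha V\xi^{[\alpha]}$ is a Hopf algebra. Its product is
$$(uu')(f)=(u\otimes u')\bigl(f(F(x,y))\bigr),$$
its coproduct $\Delta$ is dual to the product of functions, and its antipode $S$ is dual to inversion in $G$. The ring $U=\Dist_K$ is the enveloping algebra of $\lie=\bigoplus K\xi_i$. Since $F\equiv x+y$ modulo terms of degree at least $2$, we have
\begin{equation}\label{eq-symbol}
\xi^{[\alpha]}\xi^{[\beta]}=\binom{\alpha+\beta}{\alpha}\xi^{[\alpha+\beta]}+(\text{an element of $\Dist$ of order}<|\alpha|+|\beta|).
\end{equation}

Fix $m\geq0$. Put $q_\alpha!=\prod_i\lfloor\alpha_i/p^m\rfloor!$ and
$$\Dm=\Dm(G)=\bigoplus_\alpha V\,q_\alpha!\,\xi^{[\alpha]},$$
filtered by the order.

\begin{lem}\label{lem-Dm}
\begin{enumerate}
\item[(i)] $\Dm$ is a Hopf algebra, independent of the coordinates.
\item[(ii)] It is generated by the $\xi_i^{[p^a]}$ with $a\leq m$, and
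$$\gr\ov{\Dm}\simeq k[u_{i,a}:1\le i\le N,\ 0\le a\leq m]/(u_{i,a}^p:a<m).$$
\end{enumerate}
\end{lem}
\begin{proof}
The module $P=\prod_\alpha Vt^\alpha/q_\alpha!$ is a subring of $K[[t]]$, and $\Dm$ is the set of $u\in U$ with $u(P)\subset V$. Hence $\Delta(\Dm)\subset\Dm\otimes\Dm$. If $f\in V[[t]]$ has no constant term, then $f^{p^m}=ph+\sum g_it_i^{p^m}$ with $h,g_i\in V[[t]]$. The multinomial formula gives $f^{p^mq}/q!\in P$ for all $q$. So the rings $P$, in any number of variables, are respected by the substitution of integral series without constant term. Applying this to $F$, to the inversion and to changes of coordinates gives (i).

Write $n=\sum_{a<m}n_ap^a+qp^m$ with $0\le n_a<p$. By \eqref{eq-symbol} and Legendre's formula, the symbol of $\prod_{a<m}(\xi_i^{[p^a]})^{n_a}(\xi_i^{[p^m]})^q$ is a unit times that of $q!\,\xi_i^{[n]}$. For $a<m$, the symbol of $(\xi_i^{[p^a]})^p$ is a unit times that of $p\,\xi_i^{[p^{a+1}]}$. This proves (ii).
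\end{proof}

\subsection{Completions}

The completions $\Dcm$ form an increasing sequence of subrings of $\widehat{\Dist}$. Their union is denoted by $\Ddag=\Ddag(G)$. By Legendre's formula there is a constant $C$ such that
\begin{equation}\label{eq-legendre}
0\leq\frac{|\alpha|}{p^m(p-1)}-v(q_\alpha!)\leq C\log(2+|\alpha|).
\end{equation}
Since $q_\alpha!=1$ for $|\alpha|<p^m$, it follows that
\begin{equation}\label{eq-dagger}
\Ddag=\Bigl\{\sum a_\alpha\xi^{[\alpha]}:\ a_\alpha\in V,\ \ v(a_\alpha)\geq\eta|\alpha|-c\ \text{ for some }\eta>0,\ c\in{\bf R}\Bigr\}.
\end{equation}
In particular $\Ddag/p^n\Ddag=\Dist/p^n\Dist$.

Let $G^\circ$ be the open unit polydisc with the group law $F$. By \eqref{eq-dagger}, $\Ddag_K$ is the continuous dual $D^{an}(G^\circ)$ of $\OO(G^\circ)$, with the convolution product. Every group structure on the open unit polydisc with unit element $0$ arises in this way, since a power series bounded by $1$ on the polydisc has integral coefficients.

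\section{Technical lemmas}\label{sec-lemmas}

\subsection{Saturated submodules}

\begin{defi}
A torsion-free $V$-algebra $R$ has {\em property (S)} if, for every $r$, every saturated submodule of $R^r$ is finitely generated.
\end{defi}

The ring $V$ has property (S), because finitely generated torsion-free $V$-modules are free. Suppose that $R$ has property (S). Then $R_K$ is noetherian. If $M$ is a finitely generated torsion-free $R$-module, then its saturated submodules are finitely generated, and $M$ has a resolution by free modules of finite rank.

\begin{lem}\label{lem-flat}
If $R$ has property (S), then $\widehat R_K$ is a flat right $R_K$-module.
\end{lem}
\begin{proof}
Every finitely generated $R_K$-module is of the form $M_K$, with $M$ finitely generated and torsion-free over $R$. Let $L_\bullet\to M$ be a resolution by free modules of finite rank. Its terms and its syzygies are flat over $V$, so $L_\bullet/p^n$ resolves $M/p^n$. The transition maps are surjective on the terms and on the syzygies. Hence $\widehat R\otimes_RL_\bullet=\varprojlim L_\bullet/p^n$ is exact in positive degrees, and $\operatorname{Tor}_1^{R_K}(\widehat R_K,M_K)=0$.
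\end{proof}

\begin{lem}\label{lem-rees}
Let $R=\bigcup_{n\geq0}R_n$ be a torsion-free filtered $V$-algebra. Assume that $R_0$ has property (S), that $\mm R_0$ lies in the Jacobson radical of $R_0$, that each $R_n$ is a finitely generated $R_0$-module, and that $(\gr R)\otimes_Vk$ is noetherian. Then $R$ has property (S).
\end{lem}
\begin{proof}
Consider the graded ring $T=\bigoplus_n\ov{R_n}h^n$, the reduction modulo $\mm$ of the Rees ring of $R$. The element $h$ is central of degree $1$, and $T/hT=(\gr R)\otimes k$. The graded ring of $T$ for the $h$-adic filtration is a quotient of $(T/hT)[h]$, hence is noetherian. This filtration is finite in each degree, so graded submodules of $T^r$ are finitely generated.

Let $J\subset R^r$ be saturated and put $J_n=J\cap R_n^r$. Then $J_n$ is saturated in $R_n^r$. So it is finitely generated over $R_0$, and $\bigoplus\ov{J_n}h^n$ is a graded submodule of $T^r$. Choose finitely many $f_i\in J_{d_i}$ whose classes generate this submodule. Then $J_n=\sum R_{n-d_i}f_i+\mm J_n$ for every $n$, and Nakayama's lemma over $R_0$ shows that the $f_i$ generate $J$.
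\end{proof}

\subsection{A division lemma}

Let $B=\bigcup_{n\geq0}B_n$ be a filtered $V$-algebra such that each $B_n/B_{n-1}$ is free of finite rank, where $B_n=0$ for $n<0$. Choose a basis $(b_\alpha)$ adapted to the filtration, and write $|\alpha|$ for the degree of $b_\alpha$. Let $B^\dagger\subset\widehat B$ be the set of series $\sum a_\alpha b_\alpha$ such that $v(a_\alpha)\geq\eta|\alpha|-c$ for some $\eta>0$ and some $c$. It is saturated in $\widehat B$.

Given $0\neq\eps\in\mm$ and integers $c,d\geq0$, put
$$\FF_{c,d}=\Bigl\{\sum_{j\geq0}\eps^ju_j:\ u_j\in B_{d+cj}\Bigr\}.$$
For any fixed $\eps$ we have $B^\dagger=\bigcup_{c,d}\FF_{c,d}$, and
\begin{equation}\label{eq-F}
\FF_{c,d}\,\FF_{c,d'}\subset\FF_{c,d+d'},\qquad\FF_{c,d}\cap\eps\widehat B\subset\eps\,\FF_{c,d+c}.
\end{equation}
In particular $B^\dagger$ is a ring.

\begin{lem}\label{lem-div}
If $\gr\ov B$ is noetherian, then $\widehat B$ and $B^\dagger$ have property (S).
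\end{lem}
\begin{proof}
Let $R$ be one of these two rings, so that $\ov R=\ov B$. Let $J\subset R^r$ be saturated. Choose $f_1,\dots,f_s\in J$ whose reductions are nonzero, of degrees $d_i$, and have symbols generating $\gr\ov J$. Then
$$\ov J\cap\ov{B_n}^{\,r}=\sum_i\ov{B_{n-d_i}}\;\ov{f_i}\quad\text{for all }n.$$
The coefficients of $f_i$ in degrees $>d_i$ lie in $\mm$ and tend to $0$. So there is a nonzero $\eps\in\mm$ such that $f_i=f_i'+\eps f_i''$ for all $i$, with $f_i'\in B_{d_i}^r$ and $f_i''\in R^r$.

We claim that, for $g\in J\cap(B_n^r+\eps\widehat B^r)$, there are $a_i\in B_{n-d_i}$ with $g-\sum a_if_i\in\eps J$. Lift a basis of $\ov J\cap\ov{B_n}^{\,r}$ to elements of $\sum B_{n-d_i}f_i'$, and complete these to a $V$-basis of $B_n^r$. Let $Y$ be the span of the added vectors. There are then $a_i\in B_{n-d_i}$ such that
$$g-\sum a_if_i=z+\eps g',\qquad z\in Y,\quad g'\in\widehat B^r.$$
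Suppose $z\notin\eps Y$. Let $\lambda$ be a coordinate of $z$ of least valuation, so that $v(\lambda)<v(\eps)$. By saturation, $(z+\eps g')/\lambda$ lies in $J$. Its reduction is a nonzero element of $\ov Y\cap\ov J$, which is impossible. Hence $g-\sum a_if_i\in J\cap\eps\widehat B^r=\eps J$, as claimed.

Now let $g_0\in J$. The claim gives inductively $g_j=\sum_ia_{ij}f_i+\eps g_{j+1}$ with $g_{j+1}\in J$. Therefore
$$g_0=\sum_i\Bigl(\sum_j\eps^ja_{ij}\Bigr)f_i.$$
This settles the case $R=\widehat B$. If $R=B^\dagger$, choose $c$ and $d$ so large that $f_i\in\FF_{c,d_i}^r$ for all $i$ and $g_0\in\FF_{c,d}^r$. By \eqref{eq-F} and induction, we have $g_j\in\FF^r_{c,d+cj}$ and may apply the claim to $g_j$ with $n=d+cj$. Then $\sum_j\eps^ja_{ij}\in\FF_{c,d}\subset B^\dagger$.
\end{proof}

\section{Distribution algebras at a finite level}\label{sec-finite}

\subsection{Commutators}

Fix $m$, and put $Q=p^{m+1}$ and $w_i=\xi_i^{[Q]}$. By Lemma~\ref{lem-Dm}, the algebra $D^{(m+1)}$ is generated by $\Dm$ and $w_1,\dots,w_N$.

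\begin{lem}\label{lem-comm}
For all $i,j$ we have
\begin{enumerate}
\item[(i)] $[w_i,w_j]\in\Dm+\sum_l\Dm w_l$;
\item[(ii)] $[w_i,\Dm]\subset\Dm$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $|\alpha|<2Q$. There are two possibilities. Either all $\alpha_l<Q$, and $q_\alpha!$ is a unit. Or $\alpha=\beta+Qe_l$ for some $l$, with $|\beta|<Q$, and $v(q_\alpha!)=1$.

In the first case $\xi^{[\alpha]}\in\Dm$. In the second, $\binom{\beta_l+Q}{Q}$ is a unit by Lucas' theorem. By \eqref{eq-symbol}, $\xi^{[\alpha]}$ is then a unit times $\xi^{[\beta]}w_l$, modulo elements of smaller order. By induction on the order, $\Dm+\sum\Dm w_l$ contains every element of $\Dist$ of order $<2Q$. This applies to $[w_i,w_j]$ by \eqref{eq-symbol}, and proves (i).

For (ii), it is enough to consider $[w_i,u]$ for a generator $u=\xi_j^{[p^a]}$ with $a\leq m$. This commutator has order $<2Q$. In view of the two possibilities above, we must show that
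\begin{equation}\label{eq-key}
[w_i,u](t_l^Qf)\equiv0\pmod p\qquad\text{for all $l$ and all }f\in V[[t]].
\end{equation}
The series $F_l-x_l-y_l$ lies in the ideal generated by the products $x_ry_s$. Hence
$$F_l^Q\equiv x_l^Q+y_l^Q$$
modulo the ideal generated by $p$ and the $x_r^Qy_s^Q$. The form $u$ has order $<Q$, so it vanishes on all multiples of the $t_s^Q$. Moreover $w_i(t_l^Qg)=\delta_{il}\,g(0)$ for every $g$. Thus, modulo $p$,
$$(w_iu)(t_l^Qf)\equiv(w_i\otimes u)\bigl(x_l^Qf(F(x,y))\bigr)=\delta_{il}\,u\bigl(f(F(0,y))\bigr)=\delta_{il}\,u(f).$$
Exchanging the roles of $x$ and $y$, we find in the same way
$$(uw_i)(t_l^Qf)\equiv(u\otimes w_i)\bigl(y_l^Qf(F(x,y))\bigr)=\delta_{il}\,u(f).$$
Subtracting gives \eqref{eq-key}.
\end{proof}

\subsection{Flatness}

\begin{thm}\label{thm-flat}
The ring $\Dcm$ has property (S), and $\Dcm_K$ is noetherian. The homomorphisms $U\to\Dcm_K$ and $\Dcm_K\to\widehat D^{(m+1)}_K$ are flat on both sides.
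\end{thm}
\begin{proof}
The first assertion follows from Lemmas~\ref{lem-Dm} and~\ref{lem-div}. By Lemma~\ref{lem-rees} with $R_0=V$, the ring $\Dm$ also has property (S). So $U\to\Dcm_K$ is flat by Lemma~\ref{lem-flat}.

Following Berthelot, put $R=\Dcm$ and consider
$$E=R+D^{(m+1)}\subset\widehat D^{(m+1)}.$$
Let $a\in R$ and $u\in D^{(m+1)}$. Choose $n$ with $p^nu\in\Dm$, and write $a=a_0+p^na_1$ with $a_0\in\Dm$ and $a_1\in R$. This shows that $au$ and $ua$ lie in $E$. So $E$ is a ring, generated by $R$ and the $w_i$, and $E_K=R_K$. In the sequence
$$D^{(m+1)}/p^n\to E/p^n\to\widehat D^{(m+1)}/p^n,$$
the first map is surjective and the composite is bijective. Hence $\widehat E=\widehat D^{(m+1)}$.

By Lemma~\ref{lem-comm}(ii) and continuity, $[w_i,R]\subset R$. Let $E_n$ be the left $R$-module generated by the products of at most $n$ of the $w_i$. The $E_n$ form an exhaustive ring filtration with $E_0=R$. The symbols of the $w_i$ commute with $R$, and with each other by Lemma~\ref{lem-comm}(i). Therefore $(\gr E)\otimes k$ is a quotient of the noetherian ring $\ov{\Dm}[X_1,\dots,X_N]$. Since $R$ is $p$-adically complete, $\mm R$ lies in its Jacobson radical. Lemma~\ref{lem-rees} shows that $E$ has property (S), and Lemma~\ref{lem-flat} shows that $E_K\to\widehat E_K$ is flat.
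\end{proof}

\subsection{Homological dimension}

A coherent ring $A$ satisfies the {\it Auslander condition} if the following holds for every finitely presented left or right module $M$ and every $i$: each finitely generated submodule $Y$ of $\Ext^i_A(M,A)$ has $\Ext^j_A(Y,A)=0$ for $j<i$. The long exact sequence then gives the same vanishing for the quotient of two such submodules. A noetherian ring of finite global dimension satisfying this condition is {\it Auslander regular}.

We use two standard facts. Over a noetherian Banach algebra, finitely generated modules have a canonical Banach topology, submodules are closed, and linear maps are continuous and strict (\cite[3.7]{BGR}, \cite[Prop.~2.1]{ST}). In a Banach space of countable type, every closed subspace has a closed complement \cite[Prop.~10.5]{Sc}. Consequently, every exact complex of finitely generated $\Dcm_K$-modules is {\it split}, by which we mean that it has a continuous $K$-linear contracting homotopy.

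\begin{thm}\label{thm-dim}
The ring $A=\Dcm_K$ is Auslander regular of global dimension $N$. The trivial module $K$ has projective dimension $N$.
\end{thm}
\begin{proof}
The left ideal $A\lie$ is closed, and it is dense in the kernel of the counit. Hence $A\otimes_UK=K$. By flatness, the Chevalley--Eilenberg resolution yields a free resolution of length $N$,
$$C_\bullet=A\otimes_K{\textstyle\bigwedge^\bullet}\lie\longrightarrow K.$$
We have $\Ext^i_U(K,U)=0$ for $i\neq N$, so by flatness $\Ext^i_A(K,A)=0$ for $i\neq N$. If the group in degree $N$ also vanished, the dual of $C_\bullet$ would be contractible, and so would $C_\bullet$. This is absurd, so $K$ has projective dimension $N$.

Now let $M$ be finitely generated. By Lemma~\ref{lem-Dm}, $\Delta$ and $S$ extend to continuous maps $A\to A\hot A$ and $A\to A$. With the action of $A$ through $\Delta$, the complex $C_\bullet\hot M$ is a split resolution of $M$ by Banach $A$-modules. Write $\Delta(a)=\sum a'\otimes a''$. The map $a\otimes x\mapsto\sum a'\otimes a''x$ is an isomorphism from $A\hot M$, with the action on the first factor, to $A\hot M$ with the diagonal action. Its inverse is $a\otimes x\mapsto\sum a'\otimes S(a'')x$. So each term of $C_\bullet\hot M$ has the form $A\hot W$, where $W$ is a Banach space and $A$ acts on the first factor.

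Continuous $A$-linear maps out of $A\hot W$ correspond to continuous $K$-linear maps out of $W$. Such modules are therefore projective relative to split surjections. A resolution $L_\bullet$ of $M$ by free modules of finite rank is another split resolution by modules of this form. By the comparison theorem, $L_\bullet$ and $C_\bullet\hot M$ are homotopy equivalent through continuous $A$-linear maps. For finitely generated $M'$ we deduce
$$\Ext^i_A(M,M')=H^i\Hom_{A,\mathrm{cont}}(C_\bullet\hot M,M')=0\qquad(i>N).$$
As $A$ is noetherian, its global dimension is $N$.

It remains to check the Auslander condition. Put $R=\Dcm$. By Lemma~\ref{lem-Dm}, $\gr\ov R$ is a commutative Gorenstein ring of finite dimension. A positively filtered ring with such a graded ring satisfies the Auslander condition \cite{Bj}, so $\ov R$ does.

Let $L$ be a finitely generated torsion-free left or right $R$-module, and $L_\bullet$ a resolution by free modules of finite rank. Then $\ov{L_\bullet}$ resolves $\ov L$, and the cocycles of $\Hom_R(L_\bullet,R)$ are saturated submodules. Hence $\Ext^i_R(L,R)$ is finitely generated, and we have an injection
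\begin{equation}\label{eq-ext}
\Ext^i_R(L,R)\otimes_Vk\hookrightarrow\Ext^i_{\ov R}(\ov L,\ov R).
\end{equation}
Write $M=L_K$, and let $Y$ be a submodule of $\Ext^i_A(M,A)$. Let $T$ be the image of $\Ext^i_R(L,R)$ in $\Ext^i_A(M,A)$, and put $Y_0=Y\cap T$. Then $Y_0$ is saturated in $T$, hence finitely generated, and $(Y_0)_K=Y$. By \eqref{eq-ext}, $\ov{Y_0}$ is a subquotient of $\Ext^i_{\ov R}(\ov L,\ov R)$. So $\Ext^j_{\ov R}(\ov{Y_0},\ov R)=0$ for $j<i$. Applying \eqref{eq-ext} to $Y_0$ and using Nakayama's lemma, we get $\Ext^j_R(Y_0,R)=0$. Thus $\Ext^j_A(Y,A)=0$ for $j<i$.
\end{proof}

\section{Weakly completed distribution algebras}\label{sec-dagger}

\subsection{Coherence}

\begin{thm}\label{thm-main}
Let $G$ be a formal group of dimension $N$ over $V$.
\begin{enumerate}
\item[(i)] The ring $\Ddag_K=D^{an}(G^\circ)$ is left and right coherent. It is flat over $U$ and over each $\Dcm_K$.
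\item[(ii)] Every finitely presented $\Ddag_K$-module has a resolution of length at most $N$ by finitely generated projective modules. The trivial module has projective dimension $N$, and $\Ddag_K$ has weak dimension $N$.
\item[(iii)] The ring $\Ddag_K$ satisfies the Auslander condition.
\end{enumerate}
\end{thm}
\begin{proof}
Write $A_m=\Dcm_K$ and $A=\Ddag_K=\bigcup A_m$. Flatness follows from Theorem~\ref{thm-flat}. A finitely generated left ideal of $A$ is generated by a left ideal $I$ of some $A_m$. By flatness it is isomorphic to $A\otimes_{A_m}I$, which is finitely presented because $A_m$ is noetherian. This proves (i).

A finitely presented module has the form $M=A\otimes_{A_m}M_m$, with $M_m$ finitely generated. Its resolution is obtained from Theorem~\ref{thm-dim} by base change. Every module is a filtered colimit of finitely presented ones, so the weak dimension is at most $N$. We have $A\otimes_UK=K$, and the first paragraph of the proof of Theorem~\ref{thm-dim} shows that $K$ has projective dimension $N$ over $A$. For a module with a resolution by finitely generated projectives, the flat and projective dimensions agree. This proves (ii).

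Finally $\Ext^i_A(M,A)=\Ext^i_{A_m}(M_m,A_m)\otimes_{A_m}A$. After increasing $m$, a given finitely generated submodule has the form $Y_m\otimes_{A_m}A$ with $Y_m\subset\Ext^i_{A_m}(M_m,A_m)$. So (iii) follows from Theorem~\ref{thm-dim} and flatness.
\end{proof}

\subsection{The noetherian property}

If $K'/K$ is finite, the algebra attached to $G$ over $K'$ is $\Ddag_K\otimes_KK'$. It is noetherian if and only if $\Ddag_K$ is. We may therefore enlarge $K$ by finite extensions in this subsection.

\begin{defi}
We say that $G$ is {\em of congruence type} if there are coordinates and a real number $\eta>0$ such that, for every $n\geq2$, the coefficients of the monomials of degree $n$ in $F$ have valuation at least $\eta(n-1)$.
\end{defi}

For any formal group with law $F$ and any nonzero $\varpi\in\mm$, the {\it congruence subgroup} with law $\varpi^{-1}F(\varpi x,\varpi y)$ is of congruence type. In particular this applies to the congruence subgroups $\GG(n)$, $n\geq1$, of a smooth group scheme $\GG$ over a discrete valuation ring. These correspond to taking for $\varpi$ the $n$-th power of a uniformizer.

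\begin{thm}\label{thm-noeth}
If $G$ is of congruence type, then $\Ddag(G)_K$ is noetherian. It is therefore Auslander regular of global dimension $N$.
\end{thm}
\begin{proof}
The idea is to replace the union over all levels by the weak completion of a single algebra of finite level, attached to a larger group. Choose $m$ with $1/(p^m(p-1))\leq\eta$. After a finite extension there is $\lambda\in V$ with $v(\lambda)=1/(p^m(p-1))$. In the coordinates $t'=\lambda t$ the group law becomes $\lambda F(x/\lambda,y/\lambda)$. It has integral coefficients, so it defines a formal group $G'$ over $V$, with the same enveloping algebra $U$. The filtered subalgebra $B=\Dm(G')$ of $U$ has the basis
$$b_\alpha=q_\alpha!\,\lambda^{-|\alpha|}\xi^{[\alpha]}.$$
By \eqref{eq-legendre} we can write
$$\xi^{[\alpha]}=c_\alpha b_\alpha,\qquad0\leq v(c_\alpha)\leq C\log(2+|\alpha|).$$
In particular $\Dist(G)\subset B$, and we get an injective ring homomorphism $\widehat{\Dist(G)}\to\widehat B$. A logarithmic term does not affect a linear growth condition. So, by \eqref{eq-dagger}, this homomorphism identifies $\Ddag(G)_K$ with $B^\dagger_K$. The latter ring is noetherian by Lemmas~\ref{lem-Dm} and~\ref{lem-div}. The last assertion follows from Theorem~\ref{thm-main}.
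\end{proof}

\begin{prop}\label{prop-nonnoeth}
Suppose that $G^\circ(K^{\rm alg})$ contains a strictly increasing sequence of finite Galois-stable subgroups $\Gamma_n$. Then $\Ddag(G)_K$ is not noetherian.
\end{prop}
\begin{proof}
A point $g\in G^\circ(K^{\rm alg})$ defines the Dirac distribution $\delta_g=\sum t(g)^\alpha\xi^{[\alpha]}$, and $\delta_g\delta_h=\delta_{gh}$. The element $\theta_n=|\Gamma_n|^{-1}\sum_{g\in\Gamma_n}\delta_g$ has coefficients in $K$, and lies in $\Ddag_K$ by \eqref{eq-dagger}. The $\theta_n$ are idempotents with $\theta_n\theta_{n+1}=\theta_{n+1}\theta_n=\theta_{n+1}$. They are distinct, because polynomials separate points. The left ideals $\Ddag_K(1-\theta_n)$ therefore increase strictly.
\end{proof}

This applies, for example, to the formal group of a nonzero connected $p$-divisible group.

\begin{cor}\label{cor-alg}
Suppose that $V$ is a discrete valuation ring. Let $\GG$ be a smooth affine group scheme over $V$, with formal group $G$, and let $H$ be the identity component of its geometric special fibre.
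\begin{enumerate}
\item[(i)] If $H\simeq\Ga^N$, then $\Ddag(G)_K$ is noetherian.
\item[(ii)] If $H$ is not unipotent, then $\Ddag(G)_K$ is not noetherian.
\item[(iii)] If $\GG$ is reductive of positive dimension, then $D^{an}(\GG(n)^\circ)$ is noetherian if and only if $n\geq1$.
\end{enumerate}
\end{cor}
\begin{proof}
(i) After a finite extension, we may assume $\GG_k^0\simeq\Ga^N$. Let $f\in\OO(\GG)$ lift the idempotent of $\GG_k^0$, and put $R=\OO(\GG)[1/f]$. Lift the linear coordinates of $\GG_k^0$ to functions $t_i\in\OO(\GG)$ vanishing on the unit section. They are coordinates on $G$. Consider the Monsky--Washnitzer weak completions. A homomorphism of flat, weakly complete, weakly finitely generated algebras is bijective if it is bijective modulo $\mm$ \cite[\S3]{MW}. Hence $V[x,y]^\dagger\simeq(R\otimes_VR)^\dagger$, where $x=t\otimes1$ and $y=1\otimes t$. The image $F_i$ of $t_i$ under comultiplication thus lies in $V[x,y]^\dagger$, and $F\equiv x+y$ modulo $\mm$. So the valuations of the coefficients of degree $n\geq2$ are bounded below by a positive constant, and also by $\eta n-c$ for some $\eta>0$ and $c$. It follows that $G$ is of congruence type.

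(ii) The group $H$ contains a nontrivial torus. After a finite extension there is a closed subgroup $\Gm\subset\GG_k$. A homomorphism from a torus to a smooth affine group lifts along nilpotent thickenings of an affine base \cite[IX, 3.6]{SGA3}. We obtain a homomorphism $\widehat{\bf G}_m\to G$ over $V$. It is a closed immersion, since it is one modulo $\mm$. Proposition~\ref{prop-nonnoeth} applies with $\Gamma_n=\mu_{p^n}$.

(iii) This follows from (ii) and Theorem~\ref{thm-noeth}.
\end{proof}

We end with an example showing that the converse of (ii) fails.

\begin{prop}
Let $G$ be the Heisenberg group, with law
$$F=(x_1+y_1,\ x_2+y_2,\ x_3+y_3+x_1y_2).$$
Then $\Ddag(G)_K$ is not noetherian.
\end{prop}
\begin{proof}
Here $[\xi_1,\xi_2]=\xi_3$ is central and $\xi_i^{[n]}=\xi_i^n/n!$. By \eqref{eq-symbol}, the products $\xi_1^{[a]}\xi_2^{[b]}\xi_3^{[c]}$ form a basis of $\Dist$. We may assume that $V$ contains $\varpi$ with $v(\varpi)=1/(p-1)$, so that $\varpi^n/n!\in V$. The formulas
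$$\xi_1\mapsto d/dT,\qquad\xi_2\mapsto\varpi T,\qquad\xi_3\mapsto\varpi$$
define an action of $\Dist$, hence of $\widehat{\Dist}$, on $V\langle T\rangle$. Consider
$$u_n=\sum_{j\geq0}\Bigl(p^{-n}\sum_{\zeta\in\mu_{p^n}}(\zeta-1)^j\Bigr)\frac{j!}{\varpi^j}\,\xi_2^{[j]}\xi_1^{[j]}.$$
The valuation of the bracket is bounded below by an increasing affine function of $j$, while $v(j!/\varpi^j)$ is $O(\log j)$. As $\xi_2^{[j]}\xi_1^{[j]}\in\Dist$ has order $2j$, we get $u_n\in\Ddag_K$. It multiplies $T^r$ by $p^{-n}\sum_\zeta\zeta^r$. So it acts on $K\langle T\rangle$ as the projector onto $K\langle T^{p^n}\rangle$. A quotient of $\Ddag_K$ thus contains a strictly decreasing sequence of idempotents, and is not noetherian.
\end{proof}

\subsection{The integral algebra}

Let $\Lambda$ be $V/pV$ or $k$. For $s\geq0$, let $H_s\subset\Dist\otimes\Lambda$ be the span of the $\xi^{[\alpha]}$ with $\alpha\in[0,p^s)^N$. It is the annihilator of the ideal $(t_1^{p^s},\dots,t_N^{p^s})$. It is a subalgebra, because $F_i^{p^s}$ lies in the ideal of $\Lambda[[x,y]]$ generated by the $x_j^{p^s}$ and the $y_j^{p^s}$. By \eqref{eq-symbol} and Lucas' theorem,
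\begin{equation}\label{eq-free}
\Dist\otimes\Lambda=\bigoplus_{\gamma\in\Ne^N}\xi^{[p^s\gamma]}H_s
\end{equation}
is a free right $H_s$-module on the $\xi^{[p^s\gamma]}$. Comparing ranks shows that the $\xi^{[p^s\gamma]}$ with $\gamma\in[0,p)^N$ form a basis of $H_{s+1}$ over $H_s$.

\begin{lem}\label{lem-modp}
The rings $\Ddag/p^n\Ddag=\Dist/p^n\Dist$ are coherent.
\end{lem}
\begin{proof}
Take $\Lambda=V/pV$. The ring $H_s$ is finite and free over the coherent ring $\Lambda$, so it is coherent. A matrix over $\Dist/p$ has entries in some $H_s$, and by \eqref{eq-free} its kernel is obtained from $H_s$ by base change. So $\Dist/p$ is a coherent ring. It is finitely presented over $\Dist/p^n$, hence is a coherent $\Dist/p^n$-module. Finally $\Dist/p^n$ is an iterated extension of copies of this module.
\end{proof}

\begin{thm}\label{thm-integral}
The ring $\Ddag(G)$ is coherent if and only if $N\leq1$. More precisely, if $N\geq2$, the left ideal generated by $\xi_1,\dots,\xi_N$ is not finitely presented.
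\end{thm}
\begin{proof}
Put $R=\Ddag(G)$. Suppose first that $N\leq1$, and let $Z$ be the kernel of a linear map $R^a\to R$. By Theorem~\ref{thm-main}, finitely generated left ideals of $R_K$ are projective. So there is an $R_K$-linear projector $\rho$ of $R_K^a$ onto $Z_K$. Choose $n$ with $p^n\rho(R^a)\subset R^a$, and put
$$Y=\{x\in R^a:\rho(x)\in R^a\}.$$
Then $Y\supset p^nR^a$, and $Y/p^nR^a$ is the kernel of the endomorphism of $(R/p^n)^a$ induced by $p^n\rho$. By Lemma~\ref{lem-modp}, $Y$ is finitely generated. Since $Z=Z_K\cap R^a=\rho(Y)$, so is $Z$.

Now suppose that $N\geq2$, and let $Z$ be the kernel of
$$R^N\to R,\qquad(P_i)\mapsto\sum P_i\xi_i.$$
Take $\Lambda=k$, and put $Z_s=\ov Z\cap H_s^N$ inside $\ov{\Dist}^{\,N}$. We claim that
\begin{equation}\label{eq-count}
\dim_kZ_s=(N-1)(p^{sN}-1).
\end{equation}

Elements of $R$ are linear forms on $V[[t]]$. Let $V[[t]]$ act on them by $(g\cdot P)(f)=P(gf)$. This action preserves $R$, by \eqref{eq-dagger}, and its reduction preserves each $H_s$. We have
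$$(P\xi_i)(f)=P\Bigl(\sum_j\ell_{ij}\frac{\partial f}{\partial t_j}\Bigr),\qquad\ell_{ij}=\frac{\partial F_j}{\partial y_i}(t,0),$$
and the matrix $(\ell_{ij})$ is invertible over $V[[t]]$. The formula $P'_j=\sum_i\ell_{ij}\cdot P_i$ therefore defines a $V$-linear automorphism of $R^N$, whose reduction maps $H_s^N$ onto itself. Write $P_j'=\sum a_{j,\beta}\xi^{[\beta]}$. Evaluating $\sum P_i\xi_i$ on $t^\alpha$, we see that $(P_i)\in Z$ if and only if
\begin{equation}\label{eq-system}
\sum_{j:\,\alpha_j>0}\frac{\alpha_j}{p^{v(\alpha)}}\,a_{j,\alpha-e_j}=0\qquad\text{for all }\alpha\neq0,
\end{equation}
where $v(\alpha)=\min_jv(\alpha_j)$. Each unknown occurs in exactly one equation, and each equation has a unit coefficient. So every finitely supported solution over $k$ lifts to a finitely supported solution over $V$. Thus $\dim Z_s$ is the dimension of the space of solutions over $k$ supported on the $Np^{sN}$ unknowns $a_{j,\beta}$ with $\beta\in[0,p^s)^N$.

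The equation indexed by $\alpha$ imposes a condition exactly when one of these unknowns occurs in it with a unit coefficient. This is the case for each of the $p^{sN}-1$ nonzero $\alpha\in[0,p^s)^N$. For any other $\alpha$, it requires an index $j$ with $\alpha_j=p^s$, $v(\alpha)=s$ and $\alpha_i<p^s$ for $i\neq j$, that is, $\alpha=p^se_j$. We get $p^{sN}-1+N$ independent conditions, which proves \eqref{eq-count}.

Suppose that $\ov Z$ is finitely generated. Then it is generated by $Z_s$ for some $s$. By \eqref{eq-free} applied to $s+1$, we have $Z_{s+1}=H_{s+1}Z_s$. As $H_{s+1}$ is free of rank $p^N$ over $H_s$, this gives $\dim Z_{s+1}=p^N\dim Z_s$. By \eqref{eq-count},
$$(N-1)(p^{(s+1)N}-1)=(N-1)(p^{(s+1)N}-p^N),$$
which is false. So $\ov Z$ is not finitely generated, and neither is $Z$.
\end{proof}

Berthelot's coherence theorem \cite[3.6]{Be} concerns the sheaf $\mathcal D^\dagger_{\XX,\bf Q}$. The preceding proof shows that it has no integral version in higher dimension.

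\begin{cor}\label{cor-sheaf}
Suppose that $V$ is a discrete valuation ring, and let $\XX$ be a nonempty smooth formal $V$-scheme of relative dimension $N\geq2$. Then the sheaf of rings $\mathcal D^\dagger_\XX=\varinjlim_m\widehat{\mathcal D}^{(m)}_\XX$ is not coherent.
\end{cor}
\begin{proof}
Choose coordinates near a point $x$ of the special fibre $X$, with derivations $\partial_i$. Let $\mathcal Z$ be the kernel of $(P_i)\mapsto\sum P_i\partial_i$. If $P_j=\sum a_{j,\beta}\partial^{[\beta]}$, with functions $a_{j,\beta}$ as coefficients, then $\mathcal Z$ is defined by the equations \eqref{eq-system}. Let $\Dist$ and $Z$ be as in the preceding proof, for $G=\widehat{\bf G}_a^N$. Modulo $\mm$, the stalk $\mathcal D^\dagger_{\XX,x}$ is $\OO_{X,x}\otimes_k\ov{\Dist}$, and $\mathcal Z_x$ is $\OO_{X,x}\otimes_k\ov Z$. If $\mathcal Z_x$ were finitely generated, its reduction would be generated by finitely many elements of $\ov Z$. As $\OO_{X,x}$ is faithfully flat over $k$, these would generate $\ov Z$ over $\ov{\Dist}$. We have seen that this is impossible.
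\end{proof}

\subsection{Rigid analytic representations}

Suppose finally that $K$ is finite over $\Qp$ and that $G$ comes from a smooth affine group scheme over $V$. In \cite[5.4]{HS}, an analytic representation of $G^\circ(K)$ on a nuclear Fréchet space is called {\it admissible} if its dual is finitely presented over $D^{an}(G^\circ)$. Assuming that this ring is coherent, it is shown there that duality is an anti-equivalence between admissible representations and finitely presented modules. Theorem~\ref{thm-main} supplies that assumption. Together with Theorem~\ref{thm-noeth}, it gives the following.

\begin{cor}
Whatever the ramification of $K$, the admissible analytic representations of $G^\circ(K)$ form an abelian category, and their duals have projective dimension at most $N$. If $G$ is of congruence type, an analytic representation is admissible as soon as its dual is finitely generated, and admissible representations satisfy the descending chain condition on subobjects.
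\end{cor}

\end{document}
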